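# Boltzmann Brains—The Witnesses Do Not Agree

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The flat-lambda model ends in an everlasting de Sitter phase, whose fluctuations appear to supply infinitely many Boltzmann Brains (BB's). Gott argued that thermal BB's should not be counted, because different observers would not agree on them. We prove such a disagreement for interacting quantum fields and for fluctuations of every kind, however rare. Place $N$ witnesses, at least $\ell$ apart, in a ball of radius $D$. In the vacuum, the variance of the sum of their readings is at most $\lambda=15D/(\Delta\ell)$ times the sum of the variances. Here $\Delta\le1$ is an assumed rate of decay of correlations in Hubble units. In Minkowski space the bound holds with $\Delta=1$ and no decay assumption. The growth as $D/\ell$ is optimal. Since $N$ can be of order $(D/\ell)^3$, a rare sighting by one witness is confirmed by another with probability at most of order $(\ell/D)^2$, and no vacuum history is recorded by more than about $\lambda$ of them. For any initial density matrix, a given type of event can be attested by such a panel in only a finite part of the infinite future of a co-moving volume. The spacetime is treated as fixed.

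## 1 INTRODUCTION

A positive cosmological constant gives the universe a very long time in which to produce accidents. The late geometry is de Sitter space, which in units $r_o=(3/\Lambda)^{1/2}=1$ is the hyperboloid

$$|\mathbf x|^2-x_0^2=1,\qquad \mathbf x\in\mathbb R^4 .\tag{1}$$

Its vacuum has temperature $1/2\pi$ for every geodesic observer (Gibbons & Hawking 1977). If a brain fluctuates into being at any positive rate per four-volume, the future of one co-moving volume holds infinitely many brains, and we are extremely atypical (Dyson, Kleban & Susskind 2002).

One response is to end the de Sitter phase quickly (Page 2006). Another is to regulate the infinite volume and compare the BB rate with the rates of competing processes (Bousso & Freivogel 2006; De Simone et al. 2008; Olum, Upadhyay & Vilenkin 2021). The answer then depends on the regulator. A third is to adopt Bohmian mechanics (Goldstein, Struyve & Tumulka 2015).

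Gott (2008) proposed counting only those things on which different observers can agree. He argued, by analogy with Unruh radiation, that thermal BB's fail this standard. He allowed that BB's made by tunneling meet it, and outnumbered these with observers born in new inflating regions. He gave no measure of agreement and no bound on it. Davenport & Olum (2010) pursued the question in flat space and found no wholly satisfactory answer.

The closest later work is that of Boddy, Carroll & Pollack (2014). They argued that the state relaxes to a stationary vacuum in which nothing happens, so that only finitely many brains form. Lloyd (2016) replied that stationary states contain decoherent histories in which a great deal happens. Answering this objection, Boddy, Carroll & Pollack (2015) proposed that more than decoherence should be required, mentioned redundant records, and left the program unfinished. The absence of BB's from the vacuum still appears in recent work as a possibility rather than a theorem (Nomura & Ugajin 2026).

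Redundant records are the natural way to make Gott's standard precise. An event is objective only if it can be read independently from many separate regions (Zurek 2009; Riedel, Zurek & Zwolak 2016; Riedel 2017; Strasberg 2026). Redundancy fades as model systems equilibrate (Riedel, Zurek & Zwolak 2012), and Bennett (2019) has discussed BB's in terms of true and false evidence in equilibrium. But statements about typical behavior do not settle this problem. Nor do estimates with small absolute errors, since the events at issue have probabilities like $\exp(-10^{50})$. We need a bound relative to the probability of the event, valid for all observables.

In flat space with a mass gap, the cluster theorem of Fredenhagen (1985) is such a bound (see Yang, Hou & He 2026 for a recent estimate of that type). The theorem of Araki, Hepp & Ruelle (1962) allows massless particles, but its constants involve time derivatives of the observables. Our universe has photons, and de Sitter space has no positive Hamiltonian at all. The bound below needs no mass gap and has a constant independent of the observables. To our knowledge it is new in both spacetimes.

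The proof combines two older ideas. A local sum rule and an energy gap limit fluctuations in a ground state (Horsch & von der Linden 1988; Dakić & Radonjić 2016). Averaging over a non-amenable group produces a spectral gap (Kesten 1959; Herz 1970). We use the second kind of gap in place of the first.

## 2 UNRUH RADIATION

We begin in Minkowski space. Each open region has an algebra of bounded observables, and spacelike separated observables commute. The Poincaré group acts covariantly through a continuous unitary representation $U$, with four-momentum $Q$ in the closed forward cone. The vacuum $\Omega$ is the only translation invariant vector, and we write $\omega(A)=\langle\Omega,A\Omega\rangle$. Finally, we assume the Unruh effect: in each Rindler wedge, $\omega$ is a thermal (KMS) state at inverse temperature $2\pi$ for the boosts $e^{isK}$ of that wedge. For Wightman fields this is a theorem (Bisognano & Wichmann 1975, 1976).

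A *panel* consists of open cells $S_1,\dots,S_N$ in the slice $x_0=0$. They may have any shapes, but they lie in a ball of radius $D$ and are at least $\ell$ apart, where $0<\ell\le D$. Witness $i$ measures any bounded self-adjoint $A_i$ localized in the domain of dependence of $S_i$. This covers detectors with any velocity or acceleration in that domain. Put

$$v_i=(A_i-\omega(A_i))\Omega,\qquad v=\sum_i v_i ,$$

so that $\|v_i\|^2=\operatorname{Var}A_i$ and $\|v\|^2=\operatorname{Var}\sum_iA_i$.

Consider an accelerated observer whose wedge contains the whole panel. Let $\mu$ be the spectral measure of her boost generator $K$ in the vector $v$. For a self-adjoint observable, the KMS condition is detailed balance:

$$d\mu(-k)=e^{-2\pi k}\,d\mu(k).\tag{2}$$

Pairing $k$ with $-k$ gives, for every bounded odd function $F$,

$$\langle v,F(K)v\rangle=\langle v,F(K)\tanh(\pi K)\,v\rangle .\tag{3}$$

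Next we use causality. Center the ball at the origin. For a unit vector $n$, take the wedge $n\cdot\mathbf x+D>|x_0|$, with generator $K_n$. Points $\mathbf x,\mathbf x'$ in different cells have distances $y,y'\in(0,2D)$ from its edge. After one of them is boosted by rapidity $s$, their squared separation is

$$|\mathbf x-\mathbf x'|^2-4yy'\sinh^2(s/2).$$

This is positive whenever

$$|\sinh(s/2)|\le \ell/4D .\tag{4}$$

Since $\sinh 0.245<0.25$ and $\ell\le D$, convexity shows that (4) holds for $|s|\le\tau\equiv0.49\,\ell/D$. For these $s$ and $i\ne j$, the self-adjoint operators $A_i$ and $e^{isK_n}A_je^{-isK_n}$ commute. Hence $\langle v_i,e^{isK_n}v_j\rangle$ is real, and the cross terms drop out of the imaginary part of $\langle v,e^{isK_n}v\rangle$:

$$\langle v,\sin(sK_n)v\rangle=\sum_i\langle v_i,\sin(sK_n)v_i\rangle .\tag{5}$$

Divide by $s$, integrate from $\epsilon$ to $\tau$, and let $\epsilon\to0$ by dominated convergence. This replaces $\sin(sK_n)$ by $\operatorname{Si}(\tau K_n)$. The sine integral is odd, and for $x\ge0$ it satisfies

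$$0.94\min(x,1)\le \operatorname{Si}(x)\le1.86 .$$

With (3) we obtain

$$\langle v,\operatorname{Si}(\tau K_n)\tanh(\pi K_n)\,v\rangle\le1.86\sum_i\|v_i\|^2 .\tag{6}$$

Now $1-\operatorname{sech}\pi k=\tanh(\pi k/2)\tanh\pi k$. Also $\tanh(\pi k/2)\le(\pi/2\tau)\min(\tau k,1)$ for $k\ge0$, because $\tau<\pi/2$. Since $1.86\pi/(2\times0.94\times0.49)<6.35$, it follows that

$$\langle v,(1-\operatorname{sech}\pi K_n)\,v\rangle\le6.35\,\frac D\ell\sum_i\|v_i\|^2 .\tag{7}$$

If the witnesses agreed, $\|v\|^2$ would be about $N\sum_i\|v_i\|^2$. For $N\gg D/\ell$, equation (7) would then make $v$ nearly invariant under boosts in every direction. We now show that this is impossible.

Choose $n$ uniformly on the sphere, and choose $s$ independently with probability density $(2\pi)^{-1}\operatorname{sech}(s/2)$. Write $\mathbb E$ for the average. The Fourier transform of this density is $\operatorname{sech}\pi k$, so

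$$M\equiv\mathbb E\,e^{isK_n}=\mathbb E\operatorname{sech}\pi K_n,\qquad 0\le M\le1 .\tag{8}$$

We will need the function

$$h_s(u)=\frac12\left[\frac1{\cosh s+u\sinh s}+\frac1{\cosh s-u\sinh s}\right].$$

On $[-1,1]$ it is even and convex, and its mean is $s/\sinh s$. Setting $s=2x$, we find

$$\mathbb E\,\frac{s}{\sinh s}=\frac1\pi\int_{-\infty}^{\infty}\left(\frac{x}{\sinh x}-\frac{x\sinh x}{\cosh^2x}\right)dx=\frac\pi2-1\equiv1-\kappa ,\tag{9}$$

where $\kappa=2-\pi/2>0.429$.

Let $L$ be the Lorentz matrix of the boost $U=e^{isK_n}$, and let $f(q)^2=q_0/(L^{-1}q)_0$. Both $f$ and $1/f$ are bounded on the forward cone with its tip removed. Since $v\perp\Omega$, the momentum spectral measure $\nu$ of $v$ gives the tip no weight. Using $U^{-1}f(Q)U=f(LQ)$, we have

$$|\langle v,Uv\rangle|=|\langle f(Q)v,\,f(Q)^{-1}Uv\rangle|\le\tfrac12\|f(Q)v\|^2+\tfrac12\|f(LQ)^{-1}v\|^2=\int h_s\!\left(\frac{n\cdot\mathbf q}{q_0}\right)d\nu(q).$$

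As $n$ varies, $n\cdot\mathbf q/q_0$ is uniform on a symmetric subinterval of $[-1,1]$. The mean of $h_s$ there is at most $s/\sinh s$. By (9), $\langle v,Mv\rangle\le(1-\kappa)\|v\|^2$. Averaging (7) over $n$, and noting that $6.35/\kappa<15$, we reach our first conclusion.

**Result 1.** *For every panel in the Minkowski vacuum,*

$$\operatorname{Var}\sum_iA_i\le15\,\frac D\ell\,\sum_i\operatorname{Var}A_i .\tag{10}$$

## 3 OBSERVER DEPENDENT FLUCTUATIONS IN DE SITTER SPACE

In de Sitter space we adopt the axioms of Borchers & Buchholz (1999). These are locality, covariance under a continuous unitary representation $U$ of $SO_0(1,4)$, an invariant cyclic vacuum $\Omega$ that is KMS in every static patch, and weak additivity. The last says that the images of any open region under the group generate all observables. These authors prove that the inverse temperature is $2\pi$. They also prove the Reeh–Schlieder theorem: the algebra of any open region, applied to $\Omega$, gives a dense set of vectors (their Theorem 3.4; see also Bros, Epstein & Moschella 1998).

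We also need to describe how fast correlations die. For $g\in SO_0(1,4)$, define $t(g)\ge0$ by $\cosh t(g)=g_{00}$. This is a subadditive length, equal to the elapsed time for the static time translations used below. For $0<\Delta\le1$, let $\Pi_\Delta$ project onto the closed span of the vectors $w$ satisfying

$$|\langle w,U(g)w\rangle|\le C_w\,e^{-\Delta t(g)}\quad\text{for all }g,\tag{11}$$

where $C_w$ is any finite constant. This set of vectors is invariant under $U$, so $\Pi_\Delta$ commutes with $U$. We say that the theory *relaxes at rate $\Delta$* if $\Pi_\Delta=1-|\Omega\rangle\langle\Omega|$.

For free fields the rate follows from the standard asymptotics of $SO(4)$-finite matrix elements (Knapp 1986). A scalar of effective mass $m_\phi>0$ has

$$\Delta=\min\{1,\ \operatorname{Re}[3/2-(9/4-m_\phi^2)^{1/2}]\}.$$

Thus conformally coupled and heavier scalars have $\Delta=1$, as do photons. For interacting fields relaxation is a hypothesis, with perturbative support (Marolf & Morrison 2010; Hollands 2010). We will not use it until after equation (15).

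Place the panel on the three-sphere $x_0=0$, in a ball of radius $D\le\pi/6$ about a point $e$. Each unit vector $m\in\mathbb R^4$ defines a static patch $m\cdot\mathbf x>|x_0|$. Its time translations $L_m(s)$ are the boosts of the embedding space along $m$. For a unit vector $n\perp e$, choose

$$m=e\sin D+n\cos D,\qquad U(L_m(s))=e^{isK_n}.\tag{12}$$

Every point of the ball has $0<m\cdot\mathbf x<\sin2D$, so each of these patches contains the panel.

Two points of (1) are spacelike separated when their Lorentzian inner product is less than 1. For points in different cells, one of them boosted, this product is

$$\mathbf x\cdot\mathbf x'+2(m\cdot\mathbf x)(m\cdot\mathbf x')\sinh^2(s/2)<1-2\sin^2(\ell/2)+2\sin^2(2D)\sinh^2(s/2).$$

Since $\sin x/x$ decreases on $(0,\pi)$, we have $\sin(\ell/2)/\sin2D\ge\ell/4D$. Condition (4) therefore again ensures spacelike separation, and equations (2), (3) and (5)–(8) hold unchanged.

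There is now no four-momentum, so we bound $M$ in a different way. Let $g=L_m(s)$ be the random boost of (8), and let $\xi=(1,z)$ be a null vector of the embedding space. Then $(g\xi)_0=\cosh s+(m\cdot z)\sinh s$. The distribution of $s$ is even, so

$$\mathbb E\,(g\xi)_0^{-1}=\mathbb E\,h_s(m\cdot z).$$

By (12), $m\cdot z=c+bu$, with $u$ uniform on $[-1,1]$, $|c|\le\sin D\le1/2$, and $0\le b\le1-|c|$. The mean of $h_s(c+bu)$ over $u$ is even in $c$ and convex in $(c,b)$. It is therefore largest at one of the corners $(0,0)$, $(\frac12,0)$, $(\frac12,\frac12)$, $(0,1)$. At the last two it equals $s/\sinh s$. At the first two it is no larger, by Jensen's inequality. So (9) gives $\mathbb E(g\xi)_0^{-1}\le1-\kappa$.

Now use $x^\Delta\le1+\Delta(x-1)$, and rescale $\xi$. For every future null vector,

$$\mathbb E\,(g\xi)_0^{-\Delta}\le(1-\kappa\Delta)\,\xi_0^{-\Delta}.\tag{13}$$

This can be iterated for independent boosts $g_1,\dots,g_j$. Every group element satisfies $(g\xi)_0\le e^{t(g)}$ when $\xi_0=1$. So for a vector obeying (11),

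$$\langle w,M^jw\rangle\le C_w\,\mathbb E\,(g_j\cdots g_1\xi)_0^{-\Delta}\le C_w(1-\kappa\Delta)^j .$$

Because $M\ge0$ and $j$ is arbitrary, $w$ lies in the spectral subspace of $M$ for $[0,1-\kappa\Delta]$. So does the closed span of all such $w$, and the constants $C_w$ disappear. Thus

$$1-M\ge\kappa\Delta\,\Pi_\Delta .\tag{14}$$

This argument also covers $D=0$ in (12). Combining (14) with the average of (7) gives the following.

**Result 2.** *For every panel with $D\le\pi/6$ in the de Sitter vacuum, and every $0<\Delta\le1$,*

$$\|\Pi_\Delta v\|^2\le\lambda\sum_i\|v_i\|^2,\qquad\lambda\equiv\frac{15D}{\Delta\,\ell}.\tag{15}$$

*If the theory relaxes at rate $\Delta$, then*

$$\operatorname{Var}\sum_iA_i\le\lambda\sum_i\operatorname{Var}A_i .\tag{16}$$

We assume relaxation from here until Section 5.

The factor $D/\ell$ in (10) and (16) cannot be reduced by more than a constant. Take a massless, conformally coupled scalar. Its equal-time correlation is $1/(4\pi^2\sigma^2)$, where $\sigma$ is the chordal distance. Pack the ball with $N\gtrsim(D/\ell)^3$ cells of diameter $\ell$, and let $\phi_i$ be the same smooth positive average of the field in each. The variances are $O(\ell^{-2})$ and the covariances are at least $1/(16\pi^2D^2)$, so the correlation coefficients obey $\rho_{ij}\gtrsim(\ell/D)^2$. For $A_i=\operatorname{sign}\phi_i$ the correlations are $(2/\pi)\arcsin\rho_{ij}\ge2\rho_{ij}/\pi$. Hence $\operatorname{Var}\sum_iA_i\gtrsim(D/\ell)\sum_i\operatorname{Var}A_i$.

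Equation (16) says nothing when there are only two witnesses, but (14) does. Put them in balls of radius $R$ about $e\cos d\pm z\sin d$, where $z\perp e$ is a unit vector and $R<d\le\pi/2$. Let $\delta=\sin R/\sin d$, and normalize $v_1$ and $v_2$. For $m=n\perp e$ with $|n\cdot z|>\delta$, the witnesses lie in opposite static patches. Choose the sign of $n$ so that the first lies in the patch of $K_n$. Then (2) gives

$$\|e^{-\pi K_n/2}v_1\|^2=\langle v_1,\operatorname{sech}(\pi K_n)v_1\rangle ,$$

and the same holds for $v_2$ with $K_n\to-K_n$. As in other modular cluster estimates (cf. Jäkel 1998), we insert these two factors:

$$|\langle v_1,v_2\rangle|=|\langle e^{-\pi K_n/2}v_1,e^{\pi K_n/2}v_2\rangle|\le\tfrac12\sum_{i=1,2}\langle v_i,\operatorname{sech}(\pi K_n)v_i\rangle .$$

The right side is even in $n$ and never negative, and the inequality holds for a fraction $1-\delta$ of all directions. Averaging and using (14), we find

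$$|\operatorname{Corr}(A_1,A_2)|\le\frac{1-\kappa\Delta}{1-\delta}.\tag{17}$$

For $\Delta=1$, two laboratories of radius 10 cm whose centers are 20 m apart have correlation below $0.58$, whatever they measure.

## 4 THE WITNESS TEST

Gott supplemented his argument with a Turing test of the brain. We instead question the witnesses, which requires no definition of intelligence. Let witness $i$ answer a yes-or-no question, such as "do you see a brain at the center?" The question is a nonzero projection $P_i$, with $p_i=\omega(P_i)$. The $P_i$ commute, so the answers have an ordinary joint distribution.

Let $V=N^{-1}\sum_iP_i$ be the fraction who say yes, and put $p=\omega(V)$. Locality and the Reeh–Schlieder theorem imply $p>0$. Draw two witnesses independently at random. The *agreement* $\alpha$ is the probability that the second says yes, given that the first does. By (16), $\operatorname{Var}V\le\lambda p/N$, and so

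$$\alpha=\frac{\omega(V^2)}{\omega(V)}\le\alpha_0\equiv p+\frac\lambda N .\tag{18}$$

For example, fill a ball of radius 100 m with 10 cm cubes separated by 10 cm gaps, and take $\Delta=1$. Then $N\approx5.2\times10^8$ and $\lambda=1.5\times10^4$. For rare reports, $\alpha_0<3\times10^{-5}$. This remains true when $p=\exp(-10^{50})$, so waiting for a sufficiently extraordinary sighting does not help.

Ordinary objects behave differently. As a rough illustration, a body at the center radiating 20 W at 300 K puts about $5\times10^4$ photons into even the farthest cube. Suppose that with probability $p'$ such a body has been put there and everyone sees it, and that otherwise there is vacuum. The agreement is then at least $p'/(p'+p)$, which is close to one when $p'\gg p$.

We can now address Lloyd's histories. A history gives a branch $w=C\Omega$, where $C$ is a product of projections. These may be nonlocal and may refer to any times; indeed $w$ may be any vector. Let $w_\perp\neq0$ be its part orthogonal to $\Omega$. For a member of an exactly decoherent set with probability $p_w$, we have $\|w_\perp\|^2=p_w(1-p_w)$. Following the notion of a record in Riedel (2017), say that witness $i$ holds an *$\epsilon$-record* of the history, with $\epsilon<1$, if some projection available to her satisfies $\|P_i\Omega-w\|\le\epsilon\|w_\perp\|$.

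Let $\hat v_i$ be the unit vector along $(P_i-p_i)\Omega$, omitting any witness for whom this vanishes. The Gram matrix of the $\hat v_i$ is real, by locality. Applying (16) to real multiples of the $P_i$ shows that its largest eigenvalue is at most $\lambda$. The operator $\sum_i|\hat v_i\rangle\langle\hat v_i|$ has the same nonzero eigenvalues, so

$$\sum_i|\langle\hat v_i,w_\perp\rangle|^2\le\lambda\|w_\perp\|^2 .\tag{19}$$

An $\epsilon$-record puts $w_\perp$ within $\epsilon\|w_\perp\|$ of the line through $\hat v_i$. It therefore contributes at least $(1-\epsilon^2)\|w_\perp\|^2$ to the sum.

**Result 3.** *In the vacuum, every panel has agreement at most $p+\lambda/N$. No history, however improbable, has $\epsilon$-records in more than $\lambda/(1-\epsilon^2)$ of its cells.*

Gott also suggested that an apparent BB is most likely just a lucky pattern of photons. Let $B$ be a projection for "a brain is present," commuting with the $P_i$ and having probability $p_B$. Taking $w=B\Omega$ in (19) and using the triangle inequality gives

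$$\frac1N\sum_i\Pr(P_i\,|\,B)\,\Pr(B\,|\,P_i)\le\left(\sqrt{\lambda/N}+\sqrt{p\,p_B}\right)^2 .\tag{20}$$

So if the witnesses would notice a brain, nearly all their sightings are false.

Our universe is not in the vacuum, and we must still count what happens in its future. Take the geometry to be de Sitter from some conformal time $\eta_0$ onward, with $ds^2=\eta^{-2}(-d\eta^2+d\mathbf y^2)$. The future of a co-moving volume is

$$\mathcal F=\{\eta_0<\eta<0,\ |\mathbf y|<Y\},$$

which has infinite four-volume. Let the state $\psi$ be given, on the observables of $\mathcal F$, by any density matrix in the vacuum Hilbert space. This is a mild condition, because $\mathcal F$ lies in the domain of dependence of a bounded ball. For a free scalar it includes every quasifree Hadamard state (Verch 1994).

Fix a panel and its questions, with $\alpha_0<3/4$. A *placement* is any $g\in SO_0(1,4)$ that carries the panel, with its domains of dependence, into $\mathcal F$. All positions, times and velocities are allowed. Write $X_g=U(g)XU(g)^{-1}$. A placement *passes* if $\psi(V_g)>0$ and

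$$\psi(V_g^2)\ge\tfrac34\,\psi(V_g).\tag{21}$$

This criterion does not refer to how the thing seen was produced.

We first need a form of the cosmic no-hair theorem. If $w$ obeys (11), then $\langle U(g')w,U(g)w\rangle\to0$ as $t(g)\to\infty$, for each fixed $g'$. Since $U(g)w$ stays in the span of the $U(g')w$, it tends weakly to zero. By relaxation, $U(g)\to|\Omega\rangle\langle\Omega|$ weakly.

The open region $\{\eta_0<\eta<0,\ |\mathbf y|>Y+|\eta_0|\}$ is spacelike to all of $\mathcal F$. For an operator $Z$ localized there, and $X=V$ or $V^2$,

$$\langle Z\Omega,X_gZ\Omega\rangle=\langle Z^*Z\Omega,U(g)X\Omega\rangle\longrightarrow\|Z\Omega\|^2\,\omega(X).\tag{22}$$

The vectors $Z\Omega$ are dense and $\|X_g\|\le1$. So (22) extends to every vector, and then to every density matrix. Consequently $\psi(V_g)\to p>0$ and $\psi(V_g^2)\to\omega(V^2)\le\alpha_0p$. Condition (21) therefore fails once $t(g)$ exceeds some finite $t_*$. The set of $g$ with $t(g)\le t_*$ is compact.

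It remains to ask whether vacuum fluctuations could dominate the placements that do pass. At such a placement, write the joint distribution of answers as $c$ times the vacuum distribution plus a nonnegative remainder. We may take $c\ge0$ as large as possible, which assigns to the vacuum as much as can be assigned to it. In particular $cp\le\psi(V_g)$.

Call an event *attested* if a majority report it, that is, if $V>1/2$. The indicator of this event is at most $4V^2$ and at least $2V^2-V$. Equations (18) and (21) then give

$$c\Pr{}_\omega(V>\tfrac12)\le4\alpha_0\,cp\le4\alpha_0\,\psi(V_g)\le8\alpha_0\Pr{}_\psi(V_g>\tfrac12).\tag{23}$$

**Result 4.** *For every such state and panel, the passing placements lie in a bounded region of spacetime. They cease after a finite time, and any non-overlapping collection of them is finite. At each passing placement, the vacuum accounts for at most a fraction $8\alpha_0$ of the probability of an attested event.*

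The finiteness extends to any finite list of panels and questions. The bound $8\alpha_0$ holds placement by placement, so it survives any choice of measure on the passing placements. For our example it is below $2.4\times10^{-4}$.

## 5 TUNNELING

Gott needed a separate argument for BB's made by tunneling. Here $\Omega$ is the exact vacuum, and nothing was expanded in a coupling constant. Results 2–4 therefore already include tunneling of the matter fields. No new inflating regions are needed to outnumber these events.

One might object that a tunneled object has a long-range field which everyone can measure. But each witness measures that field in her own cell, and (18) applies to whatever she measures. In electrodynamics obeying our hypotheses, even a Coulomb field cannot produce agreement. Gott's objection concerned the gravitational field. A 10 kg brain has $GM/(c^2r_o)\sim10^{-52}$, which makes a fixed background plausible for it, but we have proved nothing about a fully dynamical geometry. In particular, we do not treat the creation of new universes, a decaying vacuum, or a finite-dimensional Hilbert space.

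There is one real exception within field theory, and (15) locates it. Drop the relaxation hypothesis, and suppose a panel has vacuum agreement $\alpha>p$. The fluctuation $(V-p)\Omega$ has squared norm $(\alpha-p)p$. Thus for every $0<\Delta\le1$,

$$\frac{\|\Pi_\Delta(V-p)\Omega\|^2}{\|(V-p)\Omega\|^2}\le\frac{15D}{\Delta\,\ell N(\alpha-p)} .\tag{24}$$

Take our example panel, with rare reports, $\alpha\ge3/4$ and $\Delta=10^{-3}$. The right side is below $0.04$. More than 96% of the variance must then lie in a subspace where no vector has correlations decaying as fast as $e^{-t/1000}$. Whatever the witnesses agree on is carried almost entirely by modes that last for at least about a thousand Hubble times.

Such modes can indeed produce agreement. For a free scalar with $m_\phi\to0$, the constant mode on the Euclidean four-sphere contributes $3/(8\pi^2m_\phi^2)$ to every covariance of the cell averages $\phi_i$. The other modes give a bounded contribution. All the correlation coefficients therefore tend to one. If $P_i$ asks whether $\phi_i$ exceeds a fixed number of standard deviations, then $\alpha\to1$.

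So some relaxation hypothesis is necessary in (16). This vacuum is exactly stationary, which also shows that stationarity alone does not exclude redundantly recorded fluctuations. We expect tunneling into a long-lived false vacuum to belong to the same slow class, though we have not shown this.

## 6 SUMMARY

Causality and the Gibbons–Hawking temperature force any fluctuation shared by many separated witnesses to be nearly invariant under boosts in all directions. In a vacuum that relaxes, no fluctuation has this property. Of the roughly $(D/\ell)^3$ witnesses who fit in a ball, at most about $15D/(\Delta\ell)$ can hold a record of the same vacuum event. This holds for thermal and tunneling events alike, and it does not weaken as the event becomes rarer. For any initial density matrix, a given type of event passes the witness test in only a bounded part of the future of a co-moving volume. Where it passes, the vacuum's share is at most $8(p+\lambda/N)$.

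These results do not make the amplitude for a BB vanish. They also do not prove that unrecorded observers should go uncounted. That is Gott's premise, here read as a demand for redundant records, and it would equally discard ordinary observers so sparse that false reports swamp them. Granted that premise, the observer dependence he argued for is a theorem for relaxing quantum fields on a de Sitter background, and the infinite future adds no infinite population of any given kind of observer.
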